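\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cum}{\mathrm{cum}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\arm}{\mathsf{a}}
\newcommand{\leg}{\ell}

\begin{document}
\title{Quasimodular characteristic numbers of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which formal deformations of the Chern polynomial have quasimodular generating series on the Hilbert schemes of points of $\C^2$. They are exactly the classes defining the complex elliptic genus. This is a converse to the Dijkgraaf--Moore--Verlinde--Verlinde formula. In particular, the equivariant series of the $k$-th Chern character of the tangent bundle is quasimodular if and only if $k\le5$. For a nonsingular projective surface $S$, we prove that the series of Chern numbers of $S^{[n]}$ are all quasimodular if and only if $K_S^2=0$.
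\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Hilbert schemes and modular forms}
Let $S$ be a nonsingular projective surface, and let $T$ be the tangent bundle of the Hilbert scheme $S^{[n]}$. For a polynomial $\Theta$ in the Chern characters of $T$, put
\[
\langle\Theta\rangle_S=\frac{\sum_nq^n\int_{S^{[n]}}\Theta\cdot c(T)}{\sum_nq^n\int_{S^{[n]}}c(T)}.
\]
These series record all the Chern numbers of the Hilbert schemes. The denominator is $\prod_n(1-q^n)^{-e(S)}$ by G\"ottsche's formula \cite{Go}. The elliptic genera of the $S^{[n]}$ are governed by the automorphic product of Dijkgraaf--Moore--Verlinde--Verlinde \cite{DMVV}, \cite{BL}. The problem studied here is to decide which other characteristic classes lead to modular objects.

The universal case is the plane with its torus action of tangent weights $t_1,t_2$. Let $x_i$ be the equivariant Chern roots of $T$, let $e_m(T)=\prod_i(m+x_i)$, and put
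\[
Z_0=\sum_nq^n\int_{(\C^2)^{[n]}}e_m(T),\qquad
\langle\Theta\rangle=\frac1{Z_0}\sum_nq^n\int_{(\C^2)^{[n]}}\Theta\cdot e_m(T).
\]
The coefficients lie in $\K=\Q(m,t_1,t_2)$. For a $\Q$-algebra $\Lambda$, we call a series in $\Lambda[[q]]$ \emph{quasimodular} if it lies in $\Lambda\otimes\QM$, where $\QM=\Q[E_2,E_4,E_6]$.

If the canonical class is trivial, every class gives a quasimodular series. For $t_1+t_2=0$ this goes back to Carlsson \cite{Ca}. For projective surfaces and tautological classes it was conjectured by Qin and proved in \cite{ACCX}, \cite{HM}, \cite{WZ}, and the last paper includes the tangent bundle. For a general canonical class, tautological insertions produce $q$-zeta values which are not quasimodular \cite{Ok}. The tangent bundle behaves better. Zagier's theorem on arm-leg moments \cite{Za} shows that every $\langle\ch_k\rangle$ is quasimodular at $m=0$. Wang and Zhou \cite{WZ} proved that $\langle\ch_k\rangle$ is quasimodular for $k\le5$, and that connected correlators on projective surfaces are quasimodular whenever an odd Chern character occurs. These theorems leave undecided the series $\langle\ch_k\rangle$ for $k\ge6$ and the products of even Chern characters.

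\subsection{The elliptic genus}
Let $A$ be a local Artinian $\K$-algebra with maximal ideal $\nn$ and residue field $\K$. A \emph{formal deformation} of $e_m$ is a multiplicative class
\[
\Theta_f(T)=\prod_i(m+x_i)\,e^{f(x_i)},\qquad f\in\nn[x].
\]
The Weierstrass function $\sigma$ satisfies
\begin{equation}\label{sigma}
\log\frac{\sigma(x)}x=-\frac{g_2x^4}{240}-\frac{g_3x^6}{840}-\frac{g_2^2x^8}{67200}-\cdots.
\end{equation}
For $g_2,g_3\in\nn$ this is a polynomial, so the class
\[
\mathrm{Ell}_{g_2,g_3}(T)=\prod_i\frac{x_i\,\sigma(x_i+m)}{\sigma(x_i)}
\]
of the complex elliptic genus is a formal deformation of $e_m$. Our main result characterizes it.

\begin{thm}\label{main}
For a formal deformation $\Theta_f$, the following are equivalent.
\begin{enumerate}
\item The series $Z_0^{-1}\sum_nq^n\int_{(\C^2)^{[n]}}\Theta_f(T)$ is quasimodular.
\item There are $s,g_2,g_3\in\nn$ such that $\Theta_f(T)=e^{ns}\,\mathrm{Ell}_{g_2,g_3}(T)$ in the localized equivariant cohomology of $(\C^2)^{[n]}$ for every $n$.
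\end{enumerate}
\end{thm}

The proof is reduced to the following infinitesimal statement, which shows that the range found by Wang and Zhou is sharp.

\begin{thm}\label{linear}
The series $\langle\ch_k\rangle$ is quasimodular if and only if $k\le5$. Moreover, $\langle\ch_6\rangle,\langle\ch_8\rangle,\langle\ch_{10}\rangle,\dots$ are linearly independent over $\K$ modulo quasimodular series.
\end{thm}

\subsection{Chern numbers}
The obstruction survives on projective surfaces.

\begin{thm}\label{surface}
For a nonsingular projective surface $S$, the following are equivalent.
\begin{enumerate}
\item $K_S^2=0$.
\item $\langle\Theta\rangle_S$ is quasimodular for every $\Theta$.
\item $\langle\ch_6\rangle_S$ is quasimodular.
\item $\prod_n(1-q^n)^{e(S)}\cdot\sum_nq^n\int_{S^{[n]}}c_2^2\,c_{2n-4}$ is quasimodular.
\end{enumerate}
\end{thm}

The implication from (1) to (2) follows from \cite{WZ}. What is new is that each of (3) and (4) implies (1). Theorems \ref{main} and \ref{linear} concern the equivariant theory. We do not prove their analogues for a fixed projective surface with $K_S^2\ne0$.

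\subsection{Plan of the paper}
Section \ref{sec:ell} treats the elliptic genus. In Section \ref{sec:exp}, we expand the series of Theorem \ref{linear} along $t_2=m=0$ and single out one coefficient. It is identified with an explicit double series in Section \ref{sec:double}. In Section \ref{sec:asy}, we show that the behavior of this series at a cube root of unity is impossible for a quasimodular form. The three theorems are deduced in Section \ref{sec:proofs}.

\subsection{Notation}
We write $b=t_1+t_2$ and $\kappa=m(m+b)$. The symbol $\equiv$ denotes congruence modulo quasimodular series. Quasimodularity is unaffected by enlarging the coefficient ring, as one sees by applying a $\Q$-linear retraction. The ring $\QM$ is stable under $q\,d/dq$, and it contains the series
\begin{equation}\label{ram}
\sum_{k,u\ge1}k^iu^jq^{ku},\qquad i,j\ge0,\quad i+j\text{ odd}.
\end{equation}

The torus fixed points of the Hilbert schemes are indexed by partitions $\lambda$. A box with arm $\arm$ and leg $\leg$ contributes the two tangent weights $b/2\pm y$, where
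\[
y=(\arm+\tfrac12)t_1-(\leg+\tfrac12)t_2.
\]
For an even polynomial $\varphi$, let $Y_\varphi(\lambda)=\sum_{\square\in\lambda}\varphi(y)$. The restriction of $\ch_k$ to the fixed points is $Y_\varphi$ for a polynomial $\varphi$ of degree $2\lfloor k/2\rfloor$. The restriction of $\Theta_f$ is $e_m\cdot\exp Y_\varphi$ with
\begin{equation}\label{even}
\varphi(y)=f(b/2+y)+f(b/2-y).
\end{equation}
By localization, $\langle\,\cdot\,\rangle$ is the normalized sum over partitions with the weight $q^{|\lambda|}\prod_w(1+m/w)$, where $w$ runs over the tangent weights.

\section{Quasimodularity of the elliptic genus}\label{sec:ell}

Let $G_k(\tau)=-B_k/2k+\sum_n\sigma_{k-1}(n)e^{2\pi in\tau}$ for even $k\ge2$. The normalized Jacobi theta function is
\[
\vartheta(x)=x\exp\Big(-\sum_k\frac{2G_k(\tau)}{k!}x^k\Big).
\]
We have $\sigma(x)=e^{G_2x^2}\vartheta(x)$ with $g_2=20G_4$ and $g_3=\frac73G_6$. Write
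\[
\frac{\vartheta(t_1+m)\vartheta(t_2+m)}{\vartheta(t_1)\vartheta(t_2)}=\sum_{k\ge0}\mathsf{E}_k,
\]
where $\mathsf{E}_k\in\K[G_2,G_4,G_6]$ has weight $k$ in $\tau$ and degree $k$ in $(m,t_1,t_2)$. Let $T_n$ be the $n$-th Hecke operator. We use the equivariant DMVV formula, which was conjectured in \cite{LLZ} and proved by Waelder \cite{Wa} (see also \cite{RW}). In terms of Hecke operators it reads
\begin{equation}\label{dmvv}
\sum_\lambda q^{|\lambda|}\prod_w\frac{\vartheta(w+m)}{\vartheta(w)}=\exp\Big(\sum_{n\ge1}q^n\sum_{k\ge0}T_n\mathsf{E}_k\Big).
\end{equation}

Let $\varphi_{g_2,g_3}$ be the polynomial (\ref{even}) attached to $\mathrm{Ell}_{g_2,g_3}$.

\begin{prop}\label{ell}
The series $\langle\exp Y_{s+\varphi_{g_2,g_3}}\rangle$ is quasimodular for all $s,g_2,g_3\in\nn$.
\end{prop}

\begin{proof}
Replacing $\vartheta$ by $\sigma$ multiplies the factor of each box by $e^{2\kappa G_2}$. The part of degree zero of (\ref{dmvv}) gives $\log Z_0=\mathsf{E}_0\sum_n\sigma_1(n)q^n/n$. Hence
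\[
\log\langle\exp Y_{\varphi_{g_2,g_3}}\rangle=\sum_{n\ge1}q^n\Big(\big(e^{2n\kappa G_2}-1\big)\frac{\sigma_1(n)}n\,\mathsf{E}_0+e^{2n\kappa G_2}\sum_{k>0}T_n\mathsf{E}_k\Big).
\]
This is an identity of power series in the algebraically independent elements $G_2,G_4,G_6$.

Over $\C$, the quasimodular forms of positive weight are spanned by the derivatives $F^{(i)}$ of normalized Hecke eigenforms $F$, among which we count $G_2$. We have $T_nF^{(i)}=n^ia_n(F)F^{(i)}$. So the coefficient of any monomial in $G_2,G_4,G_6$ on the right is a finite linear combination of series $\sum_{n\geq1}n^ja_n(F)q^n$ with $j\ge0$. These are quasimodular in $q$.

Adding $s$ replaces $q$ by $qe^s$ in the numerator of the bracket. Since $q\frac d{dq}\log Z_0$ is quasimodular, the logarithm remains quasimodular. Its coefficients lie in the nilpotent ideal $\nn$, so its exponential is quasimodular too.
\end{proof}

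By (\ref{sigma}), modulo the ideal $(g_2^3,g_2g_3,g_3^2)$ we have
\begin{equation}\label{jet}
\varphi_{g_2,g_3}=-\frac{\kappa g_2}{20}(y^2+\cdots)-\frac{\kappa g_3}{28}(y^4+\cdots)-\frac{\kappa g_2^2}{1200}(y^6+\cdots),
\end{equation}
where the dots stand for lower powers of $y$. The linear terms in $s,g_2,g_3$ recover the result of \cite{WZ} quoted above.

\begin{cor}\label{low}
If $\varphi\in\K[y]$ is even and $\deg\varphi\le4$, then $\langle Y_\varphi\rangle$ is quasimodular.
\end{cor}

\section{Expansion along $t_2=m=0$}\label{sec:exp}

In this section we put
\[
t_1=1,\qquad t_2=-\epsilon,\qquad m=-\epsilon\nu,\qquad \rho=1+\nu,
\]
and expand in $\epsilon$. Thus $y=\arm+\frac12+\epsilon(\leg+\frac12)$. Fix an odd integer $p\ge7$, and let
\[
P(x)=x^p,\qquad\varphi_p(y)=P(y+\tfrac12)-P(y-\tfrac12).
\]
The polynomial $\varphi_p$ is even of degree $p-1$.

\subsection{Multiplicities}
Let $r_k$ be the number of rows of $\lambda$ of length $k$. For a function $F$ on $\mathbb{Z}_{\ge0}$, define
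\[
U_e[F]=\frac1{e!}\sum_{k_1,\dots,k_e\ge1}\Big(F(\max k_i)-F(\max k_i-\min k_i)\Big)r_{k_1}\cdots r_{k_e}.
\]

\begin{lem}\label{boxes}
With $\Delta F(\arm)=F(\arm+1)-F(\arm)$, we have
\[
U_e[F]=\sum_{\square\in\lambda}\Delta F(\arm)\,\frac{(\leg+1)^e-\leg^e}{e!}.
\]
\end{lem}

\begin{proof}
Put $N_{c,k}=r_c+\dots+r_k$. The boxes of column $c$ which lie in rows of length $k\geq c$ have arm $k-c$, and their legs run over $N_{c,k-1}\le\leg<N_{c,k}$. So the right side is
\[
\frac1{e!}\sum_{1\le c\le k}\Delta F(k-c)\big(N_{c,k}^e-N_{c,k-1}^e\big).
\]
The ordered monomial $r_{k_1}\cdots r_{k_e}$ occurs here when $k=\max k_i$ and $c\le\min k_i$. The sum over $c$ telescopes.
\end{proof}

For $e=1,2,3$, the factors depending on the leg are $1$, $\leg+\frac12$ and $\frac12(\leg+\frac12)^2+\frac1{24}$. Hence $Y_{\varphi_p}=X_0+\epsilon X_1+\epsilon^2X_2+\cdots$ with
\[
X_0=U_1[P],\qquad X_1=U_2[P'],\qquad X_2=U_3[P'']-\tfrac1{24}U_1[P''].
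\]

Next we expand the weight. The factor of a box in $\prod_w(1+m/w)$ is
\[
\Big(1-\frac{\epsilon\nu}{\arm+1+\epsilon\leg}\Big)\Big(1+\frac{\epsilon\nu}{\arm+\epsilon(\leg+1)}\Big).
\]
For $\arm=0$, the second factor equals $1+\nu/(\leg+1)$. The product of these particular factors is $\prod_k\binom{r_k+\nu}{r_k}$. We write the product of all the other factors as $\exp(\epsilon S_1+\epsilon^2S_2+\cdots)$. Put
\[
h(k)=1/k\quad(k\ge1),\qquad h(0)=0,\qquad\eta_k=\sum_{a=0}^{k-1}\big(h(a)^2+h(a+1)^2\big).
\]
Taking logarithms and using Lemma \ref{boxes}, we find
\[
S_1=-\nu\sum_k\frac{r_k}k,\qquad S_2=\nu\,U_2[h^2]-\frac{\nu\rho}2\sum_k\eta_kr_k.
\]

\subsection{The first three coefficients}
Let $\mathbb{E}$ be the normalized sum over partitions with the weight $\prod_k\binom{r_k+\nu}{r_k}q^{kr_k}$. Since $\sum_r\binom{r+\nu}rz^r=(1-z)^{-\rho}$, the $r_k$ are independent under $\mathbb{E}$. The first three cumulants of $r_k$ are $\rho\alpha_k$, $\rho\beta_k$, $\rho\gamma_k$, where
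\[
\alpha_k=\sum_{u\ge1}q^{ku},\qquad\beta_k=\sum_{u\ge1}uq^{ku},\qquad\gamma_k=\sum_{u\ge1}u^2q^{ku}=\beta_k(1+2\alpha_k).
\]
All sums in this section and the next converge $q$-adically. Write $\langle Y_{\varphi_p}\rangle=\sum_iF_{p,i}\,\epsilon^i$, and let $\cum$ denote joint cumulants with respect to $\mathbb{E}$. Then
\begin{align*}
F_{p,0}&=\mathbb{E}X_0,\\
F_{p,1}&=\mathbb{E}X_1+\cum(X_0,S_1),\\
F_{p,2}&=\mathbb{E}X_2+\cum(X_1,S_1)+\cum(X_0,S_2)+\tfrac12\cum(X_0,S_1,S_1).
\end{align*}
These are polynomials in $\nu$ of degree at most $1,2,3$ with coefficients in $\Q[[q]]$. Let $\Omega_p$ be the coefficient of $\nu^3$ in $F_{p,2}$.

At $\nu=0$, the functional $\mathbb{E}$ is the Bloch--Okounkov $q$-bracket, and the following theorem applies.

\begin{thm}[{\cite[Theorem 8]{Za}}]\label{zagier}
If $Q$ is a polynomial with $Q(-x,-x')=Q(x,x')$, then the $q$-bracket of $\sum_\square Q(\arm+\frac12,\leg+\frac12)$ is quasimodular.
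\end{thm}

For $k\ge1$ and $l\ge0$, define
\[
H(k,l)=\tfrac12P''(l)+\frac{P'(l)}k-P(k)h(l)^2.
\]
Note that $H(k,0)=0$.

\begin{prop}\label{expansion}
The series $F_{p,0}$ and $F_{p,1}$ are quasimodular, and
\[
-\Omega_p\equiv\sum_{k,l\ge1}\beta_k\alpha_l\Big(H\big(k,\max(k,l)\big)-H\big(k,|k-l|\big)\Big)+\frac12\sum_k\beta_kP(k)\eta_k.
\]
\end{prop}

\begin{proof}
Write $Q_F(k,l)=F(\max(k,l))-F(|k-l|)$, and let $\overline U_e[F]$ be the value of $U_e[F]$ at $r_k=\alpha_k$. By Lemma \ref{boxes} and Theorem \ref{zagier}, the $q$-brackets of $U_2[P']$ and $U_3[P'']$ are quasimodular. They equal
\[
\overline U_2[P']+\frac12\sum_k\beta_kP'(k)
\]
and
\[
\overline U_3[P'']+\frac12\sum_{k,l}\beta_k\alpha_lQ_{P''}(k,l)+\frac16\sum_k\gamma_kP''(k).
\]
The single sums are of the form (\ref{ram}). Therefore
\begin{equation}\label{mean}
\overline U_2[P']\equiv0,\qquad\overline U_3[P'']\equiv-\frac12\sum_{k,l}\beta_k\alpha_lQ_{P''}(k,l).
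\end{equation}

The first assertion now follows from $F_{p,0}=\rho\sum_k\alpha_kP(k)$ and
\[
F_{p,1}=\rho^2\,\overline U_2[P']+\frac\rho2\sum_k\beta_kP'(k)-\nu\rho\sum_k\beta_k\frac{P(k)}k.
\]
Collecting the coefficient of $\nu^3$ in the four terms of $F_{p,2}$, we get
\begin{multline*}
\Omega_p=\overline U_3[P'']-\sum_{k,l}\beta_k\alpha_l\frac{Q_{P'}(k,l)}k+\sum_{k,l}\beta_k\alpha_lP(k)Q_{h^2}(k,l)\\
-\frac12\sum_k\beta_kP(k)\eta_k+\frac12\sum_k\gamma_k\frac{P(k)}{k^2}.
\end{multline*}
The last sum is of the form (\ref{ram}), and (\ref{mean}) finishes the proof.
\end{proof}

\section{A double series}\label{sec:double}

In this section $j,l$ are positive integers and $K=j+l$. We put $d=p-2$. For a symmetric function $W(j,l)$, define
\[
\Psi(W)=\sum_{j,l\ge1}\beta_K\big(\alpha_l+\tfrac12\big)W(j,l).
\]

\begin{prop}\label{kernel}
There is a symmetric polynomial $V_p=\sum_{i=0}^dc_i\,j^il^{d-i}$ with rational coefficients such that $\Omega_p\equiv-\Psi(V_p)$ and
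\[
c_0=0,\qquad 2c_2-(d-1)c_1=\frac{p(p+2)(p-3)(p-5)}{12}.
\]
\end{prop}

We use the classical identity $\alpha_k\alpha_l=\alpha_{k+l}(1+\alpha_k+\alpha_l)$, familiar from the theory of double Eisenstein series \cite{GKZ}. It holds with $q^k$ and $q^l$ regarded as independent variables. Differentiating it in the first variable gives
\[
\beta_k\alpha_l=\beta_{k+l}(1+\alpha_k+\alpha_l)+\beta_k\alpha_{k+l}.
\]
Hence any function $C$ satisfies
\begin{equation}\label{euclid}
\sum_{k,l\ge1}\beta_k\alpha_lC(k,l)-\sum_{l>k\ge1}\beta_k\alpha_lC(k,l-k)=\Psi\big(C(j,l)+C(l,j)\big).
\end{equation}
The proof of Proposition \ref{kernel} has four steps.

\bigskip
\noindent\textit{Step 1.} We have $-\Omega_p\equiv\Psi(W)$, where
\[
W=H(j,l)+H(l,j)+H(K,K)-H(K,j)-H(K,l).
\]

\begin{proof}
Compare the double sum in Proposition \ref{expansion} with (\ref{euclid}) for $C=H$. The terms with $l\ge k$ agree. So the double sum equals
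\[
\Psi\big(H(j,l)+H(l,j)\big)+\sum_{j,l}\beta_K\alpha_l\big(H(K,K)-H(K,j)-H(K,l)\big).
\]
It follows that $-\Omega_p\equiv\Psi(W)+\sum_{K\geq1}\beta_KD(K)$ with
\[
D(K)=\sum_{l=1}^{K-1}H(K,l)-\frac{K-1}2H(K,K)+\frac12P(K)\eta_K.
\]
Let $\sum^*$ denote the sum over $0\le l\le K$ in which both endpoints have weight $\frac12$. Since $\frac12\eta_K=\sum^*h(l)^2$, we obtain
\[
D(K)=\sum\nolimits^*\Big(\frac{P''(l)}2+\frac{P'(l)}K\Big)-\frac K2H(K,K).
\]
The operation $\sum^*$ sends odd polynomials in $l$ to even polynomials in $K$, and even ones to odd ones. Also $H(K,K)$ is a multiple of $K^d$. So $D$ is an even polynomial, and $\sum\beta_KD(K)$ is quasimodular by (\ref{ram}).
\end{proof}

\noindent\textit{Step 2.} Let $C(k,l)=p\,k^dB_{d+1}(-l/k)$, where $B_{d+1}(x)$ is the Bernoulli polynomial, and let
\[
W^*=C(j,l)+C(l,j)+C(-K,l).
\]
Then $W^*$ is invariant under all permutations of $j,l,-K$, and $\Psi(W^*)\equiv0$.

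\begin{proof}
As $d+1$ is even, $B_{d+1}(1-x)=B_{d+1}(x)$. Thus $C(k,l)=C(k,-k-l)$, which gives the invariance. We also have
\[
C(k,l)-C(k,l-k)=P''(l),\qquad C(K,l-K)=-C(-K,l)=p\,K^dB_{d+1}(l/K).
\]
By (\ref{euclid}),
\[
\Big(\sum_k\beta_k\Big)\Big(\sum_l\alpha_lP''(l)\Big)=\Psi\big(C(j,l)+C(l,j)\big)-\sum_{1\le l\le K}\beta_K\alpha_lC(K,l-K).
\]
The multiplication formula gives $K^d\sum_{l=1}^{K-1}B_{d+1}(l/K)=B_{d+1}(0)(1-K^d)$. So the right side equals
\[
\Psi(W^*)+\frac{p\,B_{d+1}(0)}2\sum_K\big(\beta_K-\gamma_KK^d\big).
\]
Every term other than $\Psi(W^*)$ is quasimodular by (\ref{ram}).
\end{proof}

\noindent\textit{Step 3.} The function $V_p=W-2W^*$ is a symmetric homogeneous polynomial of degree $d$.

\begin{proof}
Symmetry and homogeneity are clear. Modulo polynomials in $j,l$, the function $(P(K)-P(l))/j^2$ equals $P'(l)/j$, and $C(k,l)$ equals $P'(l)/k$. So, modulo polynomials,
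\[
W=\frac{2P'(l)}j+\frac{2P'(j)}l-\frac{P'(j)+P'(l)}K,\qquad
W^*=\frac{P'(l)}j+\frac{P'(j)}l-\frac{P'(l)}K.
\]
What remains of $V_p$ is $(P'(l)-P'(j))/K$. This is a polynomial because $P'$ is even.
\end{proof}

\noindent\textit{Step 4.} The coefficients $c_0,c_1,c_2$ of $V_p$ are as stated.

\begin{proof}
Consider $\delta=V_p(j,l)-V_p(j,-K)$. The function
\[
H_0(x,x')=\frac{P'(x')}x-\frac{P(x)}{x'^2}
\]
is odd in $x$ and even in $x'$. Subtracting from $W$ the sum of $H_0$ over the six ordered pairs taken from $j,l,-K$ leaves
\[
\psi(j,l)=\frac{(p-1)(p+2)}2K^d-\frac{p\,K^p}{jl}+\frac{j^p+l^p}{K^2}.
\]
Both that sum and $W^*$ are invariant under permutations of $j,l,-K$. Hence $\delta=\psi(j,l)-\psi(j,-K)$ as rational functions. Substituting $K=e^x$, $l=e^{-x}$ and $j=2\sinh x$, we find
\begin{align*}
\delta&=(p-1)(p+2)\cosh\big((p-2)x\big)-p\,\frac{\sinh((p+1)x)}{\sinh x}+2\cosh\big((p+2)x\big)+O(x^p)\\
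&=\frac{p(p+2)(p-3)(p-5)}3\,x^2+O(x^4).
\end{align*}
On the other hand $\delta=2c_0l^d+O(j)$, so $c_0=0$. Then
\[
\delta=\big(2c_2-(d-1)c_1\big)j^2l^{d-2}+O(j^3),
\]
and the claim follows. This completes the proof of Proposition \ref{kernel}.
\end{proof}

\section{Asymptotics at a cube root of unity}\label{sec:asy}

Let $\omega=e^{2\pi i/3}$. We evaluate all series at $q=\omega e^{-t}$ and let $t\to0^+$.

\subsection{Quasimodular forms}

\begin{lem}\label{real}
For $F\in\QM$, the imaginary part of $F(\omega e^{-t})$ tends to $0$.
\end{lem}

\begin{proof}
Write $q=e^{2\pi i\tau}$ with $\tau=\frac13+\frac{it}{2\pi}$, and apply an element of $\mathrm{SL}_2(\mathbb{Z})$ with bottom row $(3,-1)$. The number $z=3\tau-1$ is purely imaginary. Up to exponentially small errors, $E_4=z^{-4}$, $E_6=z^{-6}$ and $E_2=z^{-2}-18/(\pi iz)$. These three expressions are real.
\end{proof}

\subsection{The double series}

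\begin{prop}\label{asy}
Let $d\ge5$ be odd, and let $V=\sum_ic_i\,j^il^{d-i}$ be a real symmetric polynomial with $c_0=0$. Then
\[
\operatorname{Im}\Psi(V)=\frac{(d-2)!\,\zeta(d-2)}{3^d\sqrt3}\,\big(2c_2-(d-1)c_1\big)\,t^{3-d}+O(t^{4-d}).
\]
\end{prop}

\begin{proof}
We have $\beta_K(\alpha_l+\frac12)=\sum_{1\le u\le v}u\,q^{ju+lv}$, where the terms $u=v$ are counted with weight $\frac12$. Put $A_i(z)=\sum_{j\ge1}j^iz^j$. By the symmetry of $V$,
\[
\Psi(V)=\frac12\sum_{u,v\ge1}\min(u,v)\sum_ic_i\,A_i(q^u)A_{d-i}(q^v).
\]
Let $\chi$ be the nontrivial character modulo $3$, and let $I_i(x)=\operatorname{Im}A_i(\omega e^{-x})$. The function $A_i(\omega e^{-x})$ is smooth on $[0,\infty)$ and decays exponentially with all its derivatives. Since $\operatorname{Im}A_i(q^u)=\chi(u)I_i(ut)$, symmetry gives
\begin{equation}\label{im}
\operatorname{Im}\Psi(V)=\sum_{v\ge1}\sum_{i\ge1}c_iM_i(v)\operatorname{Re}A_{d-i}(q^v),
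\end{equation}
where $M_i(v)=\sum_u\chi(u)\min(u,v)I_i(ut)$. As $\min(u,v)=u-\max(u-v,0)$,
\begin{equation}\label{M}
M_i(v)=\sum_{u\ge1}\chi(u)\,u\,I_i(ut)-\sum_{u\ge1}\chi(u+v)\,u\,I_i(vt+ut).
\end{equation}

We use the Euler--Maclaurin formula in the following form (see \cite{ZaM}). If $\xi$ is periodic with mean zero and $g$ is smooth on $[0,\infty)$ with rapidly decaying derivatives, then
\[
\sum_{u\ge1}\xi(u)g(ut)=\sum_{e<N}L(-e,\xi)\frac{g^{(e)}(0)}{e!}\,t^e+O(t^N).
\]
The implied constant is controlled by the $L^1$-norms of finitely many derivatives of $g$. We take $g(s)=sI_i(x+s)$, for which the estimate is uniform in $x\ge0$.

Since $g(0)=0$, both sums in (\ref{M}) are bounded uniformly in $v$ and $t$. So the terms of (\ref{im}) with $3\nmid v$ contribute $O(t^{-1})$, which is $O(t^{4-d})$.

Now let $3\mid v$. The identity $\sum_u\chi(u)e^{-ux}=1/(1+2\cosh x)$ shows that $L(-1,\chi)=L(-3,\chi)=0$ and $L(-2,\chi)=-\frac29$. Therefore
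\[
\sum_{u\ge1}\chi(u)\,u\,I_i(x+ut)=-\tfrac29\,t\,I_i'(x)+O(t^3).
\]
The same estimate for $I_i'$ shows that the $x$-derivative of the error is also $O(t^3)$. With $x=vt$, we conclude that
\[
M_i(v)=\tfrac29\,t\,\big(I_i'(x)-I_i'(0)\big)+O(t^3x).
\]
Here $q^v=e^{-x}$. The function $A_e(e^{-x})$ equals $e!\,x^{-e-1}+O(1)$ near $0$ and decays exponentially. For $i\ge1$ we thus have $xA_{d-i}(e^{-x})=O(x^{1-d})$ on $(0,\infty)$. The errors contribute $O(t^{4-d})$ to (\ref{im}), and
\[
\operatorname{Im}\Psi(V)=\tfrac29\,t\sum_{3\mid v}\Phi(vt)+O(t^{4-d}),
\]
where
\[
\Phi(x)=\sum_{i\ge1}c_iA_{d-i}(e^{-x})\big(I_i'(x)-I_i'(0)\big).
\]

We have $I_i'=-I_{i+1}$. The formulas
\[
A_3(z)=\frac{z(1+4z+z^2)}{(1-z)^4},\qquad A_4(z)=\frac{z(1+11z+11z^2+z^3)}{(1-z)^5}
\]
give $I_3(0)=0$ and $I_4(0)=1/\sqrt3$. Hence
\[
I_1'(x)-I_1'(0)=-\frac{x^2}{2\sqrt3}+O(x^3),\qquad I_2'(x)-I_2'(0)=\frac x{\sqrt3}+O(x^2),
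\]
while $I_i'(x)-I_i'(0)=O(x)$ for $i\ge3$. It follows that
\[
\Phi(x)=\frac{(d-2)!}{2\sqrt3}\big(2c_2-(d-1)c_1\big)x^{2-d}+O(x^{3-d})
\]
on all of $(0,\infty)$. Since $d-3\ge2$, we may sum this over $x=3t,6t,9t,\dots$, which gives the result.
\end{proof}

\begin{cor}\label{indep}
The series $\Omega_7,\Omega_9,\Omega_{11},\dots$ are linearly independent over $\Q$ modulo $\QM$.
\end{cor}

\begin{proof}
By Propositions \ref{kernel} and \ref{asy} and Lemma \ref{real}, $\operatorname{Im}\Omega_p$ is asymptotic to a nonzero multiple of $t^{5-p}$. So the imaginary part of a nontrivial combination is unbounded, and Lemma \ref{real} applies again.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{linear}}
By Corollary \ref{low}, it suffices to prove the following.

\begin{prop}\label{degree}
If $\varphi\in\K[y]$ is even and $\langle Y_\varphi\rangle$ is quasimodular, then $\deg\varphi\le4$.
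\end{prop}

\begin{proof}
Put $t_2=-\epsilon t_1$ and $m=-\epsilon\nu t_1$, so that $\K=\Q(t_1,\nu,\epsilon)$. The weight of a partition and the quantity $y/t_1$ depend only on $\nu$ and $\epsilon$. Expand $\varphi$ in the polynomials $1,y^2,y^4$ and $\varphi_p(y/t_1)$ with $p\ge7$. If $\deg\varphi\ge6$, then Corollary \ref{low} gives a relation
\[
\sum_{p\ge7}a_p\sum_{i\ge0}F_{p,i}\,\epsilon^i\in\K\otimes\QM,
\]
with finitely many $a_p\in\K$, not all zero. After scaling, the $a_p$ lie in $\Q[t_1,\nu,\epsilon]$ and are not all divisible by $\epsilon$.

Take the coefficient of $\epsilon^2$. Since $F_{p,0}$ and $F_{p,1}$ are quasimodular, so is
\[
\sum_pa_p(t_1,\nu,0)\,F_{p,2}.
\]
Let $e$ be the largest degree in $\nu$ among the $a_p(t_1,\nu,0)$. For a suitable $i$, the coefficient of $t_1^i\nu^{e+3}$ is a nontrivial rational combination of the $\Omega_p$ which lies in $\QM$. This contradicts Corollary \ref{indep}.
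\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{ell} shows that (2) implies (1). Assume (1), and let $\varphi\in\nn[y]$ be given by (\ref{even}). By (\ref{jet}), the map sending $(s,g_2,g_3)$ to the coefficients of $1,y^2,y^4$ in $s+\varphi_{g_2,g_3}$ has an invertible linear part. Since $\nn$ is nilpotent, we can choose $s,g_2,g_3\in\nn$ such that
\[
\delta=\varphi-s-\varphi_{g_2,g_3}
\]
is divisible by $y^6$.

Suppose that $\delta$ has coefficients in $\nn^i$. Modulo $\nn^{i+1}$, we have
\[
\langle\exp Y_\varphi\rangle-\langle\exp Y_{s+\varphi_{g_2,g_3}}\rangle=\langle Y_\delta\rangle.
\]
The left side is quasimodular. So $\langle Y_{\pi(\delta)}\rangle$ is quasimodular for every $\K$-linear map $\pi:A/\nn^{i+1}\to\K$. Proposition \ref{degree} forces $\pi(\delta)=0$, and hence $\delta$ has coefficients in $\nn^{i+1}$. By induction, $\delta=0$. The two classes in (2) then agree at every fixed point. \qed

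\subsection{Proof of Theorem \ref{surface}}
The connected correlators are the Taylor coefficients of $\log\langle\exp\sum_kz_k\ch_k\rangle$ in the variables $z_k$, and likewise on $S$. Let $\mathcal{C}$ be $t_1t_2$ times a connected correlator of $\C^2$. We use two known results.
\begin{enumerate}
\item[(a)] The $q$-coefficients of $\mathcal{C}$ are homogeneous polynomials in $m,t_1,t_2$, symmetric in $t_1,t_2$. If the part of degree two in $(t_1,t_2)$ at $m=1$ is $F\cdot b^2+F'\cdot t_1t_2$, then the corresponding connected correlator of $S$ is $F\cdot K_S^2+F'\cdot e(S)$. This is the universality theorem of \cite{EGL} in equivariant form; see \cite[Section 3]{WZ}.
\item[(b)] The restriction of $\mathcal{C}$ to $t_1+t_2=0$ is quasimodular \cite[Theorem 1.5]{WZ}.
\end{enumerate}
The series $F'$ is quasimodular by (b), so (1) implies (2). Clearly (2) implies (3) and (4). By Corollary \ref{indep}, it remains to prove
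\begin{equation}\label{final}
\langle\ch_6\rangle_S\equiv\frac{K_S^2}{2520}\,\Omega_7,\qquad\langle c_2^2\rangle_S\equiv\frac{2K_S^2}{21}\,\Omega_7.
\end{equation}

Let $\mathcal{C}_1=t_1t_2\langle\ch_6\rangle$. It has degree $8$. The weight of a box with tangent weights $w,w'$ is $1+\kappa/ww'$, so $\mathcal{C}_1$ depends on $m$ only through $\kappa$. Hence
\[
\mathcal{C}_1\big|_{t_2=0}=\sum_{i=0}^4f_i\cdot\big(m(m+t_1)\big)^i\,t_1^{8-2i},\qquad f_i\in\Q[[q]].
\]
By (b), $f_4\in\QM$. Under the substitution of Section \ref{sec:exp}, Corollary \ref{low} gives
\[
\mathcal{C}_1\equiv-\frac\epsilon{2520}\sum_iF_{7,i}\,\epsilon^i.
\]
The coefficient of $\epsilon^i\nu^i$ on the left is $(-1)^i$ times the coefficient of $m^i$ in $\mathcal{C}_1|_{t_1=1,\,t_2=0}$. Taking $i\le3$, we see that $f_0,f_1,f_2\in\QM$ and $f_3\equiv\Omega_7/2520$.

At $m=1$, the parts of $\mathcal{C}_1$ of degree $0,1,2$ in $(t_1,t_2)$ are $f_4$, $4f_4b$ and $(f_3+6f_4)b^2+F't_1t_2$. Therefore
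\begin{equation}\label{two}
\mathcal{C}_1\big|_{m=1}\equiv\frac{\Omega_7}{2520}\,b^2+(\text{terms of degree at least }3).
\end{equation}
This proves the first congruence in (\ref{final}).

Next let $\mathcal{C}_2=t_1t_2\big(\langle\ch_2^2\rangle-\langle\ch_2\rangle^2\big)$. At the fixed points, $\ch_1=b|\lambda|$ and $\ch_2=Y_{y^2}+\frac14b^2|\lambda|$. Inserting $|\lambda|$ in a connected correlator amounts to applying $q\,d/dq$. By Proposition \ref{ell}, the coefficient of $g_2^2$ in $\log\langle\exp Y_{\varphi_{g_2,0}}\rangle$ is quasimodular. By (\ref{jet}) and Corollary \ref{low}, this means
\[
\frac{\kappa^2}{800}\,\mathcal{C}_2-\frac{360\,\kappa}{1200}\,\mathcal{C}_1\equiv0,
\]
that is, $\kappa\,\mathcal{C}_2\equiv240\,\mathcal{C}_1$. Since $\kappa=1+b$ at $m=1$, it follows from (a) and (\ref{two}) that
\[
\langle\ch_2^2\rangle_S-\langle\ch_2\rangle_S^2\equiv\frac{2K_S^2}{21}\,\Omega_7.
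\]

Finally, $c_2^2=(\frac12\ch_1^2-\ch_2)^2$. Every other connected correlator which enters $\langle c_2^2\rangle_S$ contains $\ch_2$ at most once, and its remaining insertions are $\ch_1$. These correlators are quasimodular by Corollary \ref{low} and (a). This proves the second congruence in (\ref{final}). \qed

\end{document}
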